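\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\setlist[itemize]{leftmargin=*,align=left}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}

\title[Colored Jones polynomials of iterated torus knots]{Asymptotic behavior of the colored Jones polynomials of iterated torus knots with a complex parameter}
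\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the complete asymptotic expansion of the colored Jones polynomial $J_N(K;e^{\xi/N})$, as $N\to\infty$, for every iterated torus knot $K$ and every $\xi\in\C\setminus2\pi i\Z$. Its terms are indexed by polygonal paths in a line arrangement. We deduce the exponential growth rate and the largest open set on which the sequence tends to the reciprocal of the Alexander polynomial. We identify the nondegenerate terms with Chern--Simons invariants and adjoint Reidemeister torsions, as predicted by the generalized volume conjecture of Gukov and Murakami. We also show that degenerate terms can dominate: for the $(2,13)$-cable of the trefoil, the power of $N$ exceeds the one predicted by any representation of the knot group.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the sequences
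\begin{equation}\label{seq}
J_N\left(K;e^{\xi/N}\right),\qquad N=1,2,\dots,
\end{equation}
where $K\subset S^3$ is a knot, $\xi\in\C$ is fixed, and $J_N(K;q)$ is the $N$-dimensional colored Jones polynomial, normalized to be $1$ for the unknot. For $\xi=2\pi i$ they are the subject of the volume conjecture \cite{Ka,MM}. Its generalization to other $\xi$, due to Gukov and H.~Murakami \cite{Gu,Mu1,GM}, predicts that \eqref{seq} is governed by a representation $\rho$ of the knot group in $\SL_2(\C)$ whose meridian has eigenvalue $\pm e^{\xi/2}$. The exponential rate should be the Chern--Simons action of $\rho$, and the constant should be given by its adjoint torsion. For non-abelian $\rho$ and $\xi\notin2\pi i\Z$, the power of $N$ should be
\begin{equation}\label{prediction}
N^{\frac12\dim H^1(S^3\setminus K;\,\Ad\rho)}
\end{equation}
in our normalization \cite[Conjecture 1.2 and \S3.1]{GM}.

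Garoufalidis and L\^e \cite{GL} proved for every knot that \eqref{seq} tends to $1/\Delta_K(e^\xi)$ on some neighborhood of $\xi=0$, where $\Delta_K$ is the symmetric Alexander polynomial. Away from the origin, results are known for particular knots, such as the figure-eight knot \cite{MY,Mu4}. Hikami and Murakami \cite{HM} settled the case of torus knots, starting from an integral of Kashaev and Tirkkonen \cite{KT}. They found a sum of contributions of the predicted shape, whose number grows with $|\xi|$.

For iterated torus knots, van der Veen \cite{vdV} studied the growth at $\xi=2\pi i$, and expansions at that point for certain cables of torus knots are given in \cite{Liu,MT}. For general $\xi$, the furthest result known to us is due to Murakami \cite{Mu2,Mu3}. It treats the $(2,2b+1)$-cable of $T(2,2a+1)$ with $a>0$ and $2b+1>4(2a+1)$, for $\re\xi\ne0$. We allow any number of cablings, arbitrary cabling parameters of either sign, and also imaginary $\xi$.

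Let $K_0$ be the unknot, and for $1\le j\le n$ let $K_j$ be the $(p_j,r_j)$-cable of $K_{j-1}$. Here $p_j\ge2$ is the winding number, $\gcd(p_j,r_j)=1$, and $|r_1|\ge2$. Throughout, $K:=K_n$ and
\[
w_j:=p_{j+1}\cdots p_n\quad(0\le j\le n),\qquad f_0:=0,\qquad f_j:=p_jr_jw_j^2\quad(1\le j\le n).
\]
The $f_j$ are distinct (Lemma \ref{basic}). A \emph{line of type} $j\geq 1$ is one of the affine functions
\[
L_{j,k}(s):=f_js-\pi w_jk,\qquad k\in\Z,\quad p_j\nmid k,
\]
where for $j=1$ we also require $r_1\nmid k$. The only line of type $0$ is $L_{0,0}:=0$. For $L=L_{j,k}$ we put $\wt L(u):=f_ju-\pi iw_jk$, so that $\wt L(is)=iL(s)$.

A \emph{path} of length $m\ge0$ is a sequence $\gamma=(L^0,\dots,L^m)$ of lines $L^a=L_{j_a,k_a}$ such that
\[
0=j_0<j_1<\dots<j_m\qquad\text{and}\qquad 0=:s_0<s_1<\dots<s_m,
\]
where $s_a$ is defined by $L^{a-1}(s_a)=L^a(s_a)$. Its \emph{graph} $\ell_\gamma:[0,\infty)\to\R$ is the continuous function which starts along $L^0$ and passes from $L^{a-1}$ to $L^a$ at $s_a$. We set
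\[
d_a:=f_{j_a}-f_{j_{a-1}},\qquad S_\gamma(\xi):=-\sum_{a=1}^md_a\left(\frac\xi2-is_a\right)^2.
\]
Let $\cP(\xi)$ be the set of paths with $s_m<|\xi|/2$, together with those for which $s_m=|\xi|/2$ and $d_m\re\xi<0$. It is finite, since the crossing abscissae form a discrete set and each point lies on at most one line of each type.

The coefficients of the expansion are built from the functions
\[
g_1(X):=2\sinh\left(\frac{w_0X}{f_1}\right)\frac{\sinh(X/w_0)}{\sinh(X/w_1)},\qquad
g_j(X):=\frac{\sinh(X/w_{j-1})}{\sinh(X/w_j)}\quad(j\ge2).
\]
We write $\Res(L_{j,k})$ for the residue of $g_j$ at $\pi iw_jk$. For each $l\in\{1,\dots,n\}$ which is not a type occurring in $\gamma$, define
\[
X_l:=\begin{cases}i\left(f_ls_a-\ell_\gamma(s_a)\right)&\text{if }j_{a-1}<l<j_a,\\
f_l\xi/2-\wt L^m(\xi/2)&\text{if }l>j_m.\end{cases}
\]
We call $\gamma$ \emph{simple} (at $\xi$) if no $X_l$ is a pole of $g_l$. In that case we put
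\[
\tau_\gamma(\xi):=\prod_{a=1}^m\frac{2i\Res(L^a)}{\sqrt{d_a}}\prod_{l\notin\{j_1,\dots,j_m\}}g_l(X_l),
\]
where $\sqrt d:=i\sqrt{|d|}$ for $d<0$. Since $J_N$ has real coefficients, it is enough to treat $0\le\arg\xi\le\pi$, and we form powers of $\xi$ with this argument.

\begin{theorem}\label{expansion}
Let $\xi\ne0$ and $\im\xi\ge0$. For large $N$ there is a decomposition
\[
2\sinh\left(\frac\xi2\right)J_N\left(K;e^{\xi/N}\right)=\sum_{\gamma\in\cP(\xi)}e^{NS_\gamma(\xi)/\xi}A_\gamma(N)
\]
with the following properties as $N\to\infty$.
\begin{itemize}
\item[\rm(i)] Every $A_\gamma$ has a complete asymptotic expansion in the powers $N^{(n-\nu)/2}$, $\nu=0,1,2,\dots$.
\item[\rm(ii)] If $\gamma$ is simple, has length $m$, and $s_m<|\xi|/2$, then for certain constants $c_{\gamma,\nu}(\xi)$,
\[
A_\gamma(N)\sim\left(\frac{\pi N}{\xi}\right)^{m/2}\Bigg(\tau_\gamma(\xi)+\sum_{\nu\ge1}\frac{c_{\gamma,\nu}(\xi)}{N^\nu}\Bigg).
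\]
\end{itemize}
\end{theorem}

Next we determine which terms dominate. For $1\le j\le n$, let $E_j$ be the least of the numbers
\[
\frac{\pi^2w_j^2}{|f_j|}\qquad\text{and}\qquad
\frac{\pi^2(w_{j'}+w_j)^2}{|f_{j'}|+|f_j|}-\frac{\pi^2w_{j'}^2}{|f_{j'}|}
\quad\left(j'<j,\ \ f_{j'}f_j<0,\ \ \frac{w_{j'}}{|f_{j'}|}<\frac{w_j}{|f_j|}\right).
\]
With $\min\emptyset:=\infty$, put $R_\pm:=2\min\{(E_j/|f_j|)^{1/2}:\pm f_j<0\}$ and
\[
\Omega:=\{|\xi|<\min(R_+,R_-)\}\cup\{\re\xi>0,\ |\xi|<R_+\}\cup\{\re\xi<0,\ |\xi|<R_-\}.
\]

\begin{theorem}\label{growth}
The following hold as $N\to\infty$.
\begin{itemize}
\item[\rm(i)] If $\xi\in\Omega$, then $J_N(K;e^{\xi/N})=1/\Delta_K(e^\xi)+O(1/N)$.
\item[\rm(ii)] Suppose that $\xi\notin\overline\Omega$, that $\re\xi\ne0$, and that $|\xi|$ avoids a finite set depending only on $K$. Then there are a path $\gamma$ of length $1$ or $2$, an integer $b\ge1$, and $C\ne0$ such that
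\[
J_N\left(K;e^{\xi/N}\right)\sim CN^{b/2}e^{NS_\gamma(\xi)/\xi}.
\]
Moreover,
\[
\lim_{N\to\infty}\frac1N\log\left|J_N\left(K;e^{\xi/N}\right)\right|=|\re\xi|\max_{j:\ f_j\re\xi<0}\left(\frac{|f_j|}4-\frac{E_j}{|\xi|^2}\right)>0.
\]
\item[\rm(iii)] The set $\Omega$ is the largest open set on which \eqref{seq} is pointwise bounded.
\end{itemize}
\end{theorem}

We now turn to the topological meaning of the terms. Let $M$ be the exterior of $K$, with meridian $\mu$ and preferred longitude $\lambda$, and let $D(x):=\operatorname{diag}(e^x,e^{-x})$. A path of length $m\ge1$ is \emph{proper} if
\[
w_{j_1-1}\,s_1\notin\pi\Z\qquad\text{and}\qquad w_{j_{a-1}}\,s_a\notin\pi\Z\quad(2\le a\le m).
\]
The path in Theorem \ref{growth} (ii) is always proper (Lemma \ref{inside}). The normalizations of the Chern--Simons invariant $\CS$ and the adjoint torsion $\Tor$ are given in Section \ref{sec_top}.

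\begin{theorem}\label{topology}
Let $\gamma$ be a proper path of length $m$, suppose that $w_{j_m}\xi\notin2\pi i\Z$, and put $x:=\xi/2$ and $y:=S_\gamma'(\xi)$. There is a non-abelian representation $\rho_\gamma:\pi_1(M)\to\SL_2(\C)$ with $\rho_\gamma(\mu)=D(x)$ and $\rho_\gamma(\lambda)=D(y)$ for which the following hold.
\begin{itemize}
\item[\rm(i)] We have $\CS_{x,y}(\rho_\gamma)\equiv S_\gamma(\xi)-xy\pmod{\pi^2\Z}$.
\item[\rm(ii)] If $\gamma$ is simple, then $\dim H^1(M;\Ad\rho_\gamma)=m$ and $\Tor(M;\rho_\gamma)=\pm\tau_\gamma(\xi)^{-2}$.
\end{itemize}
\end{theorem}

Thus for simple proper paths the exponential, the power of $N$, and the constant are all as predicted. The remaining paths cannot be ignored, however.

\begin{theorem}\label{example}
Let $K$ be the $(2,13)$-cable of $T(2,3)$, and let $\xi=it$, where $\pi<t<3\pi$ and $t/\pi$ is irrational. Then
\[
\left|J_N\left(K;e^{it/N}\right)\right|=\frac{2\pi\left|\sin(2\pi^2N/t)\right|}{t\,|\sin(t/2)|}\,N+O\left(N^{1/2}\right).
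\]
On the other hand, $\dim H^1(M;\Ad\rho)=1$ for every non-abelian representation $\rho$ whose meridian has eigenvalue $\pm e^{\xi/2}$. Hence the power \eqref{prediction} is too small for every such $\rho$.
\end{theorem}

\begin{remarks}\noindent
\begin{itemize}
\item[(i)] For $n=1$, Theorems \ref{expansion}--\ref{topology} follow from \cite{HM}. For the cables considered in \cite{Mu2,Mu3}, the three families of terms found there correspond to the paths with types $(0,2)$, $(0,1)$, and $(0,1,2)$.
\item[(ii)] The knot in Theorem \ref{example} is among those of \cite{Mu2}, and terms of order $N$ already appear there for $\re\xi\ne0$. They are matched with representations depending on a solution of $\omega_3^{2b+1-4(2a+1)}=-1$. For our knot the only solution is $\omega_3=-1$, which does not give a representation. A related phenomenon for closed manifolds is discussed in \cite{GP}.
\item[(iii)] The radii $R_\pm$ need not come from zeros of $\Delta_K(e^\xi)$. For the $(2,1)$-cable of $T(2,-3)$ they are $R_+=\pi/6$ and $R_-=2\pi\sqrt{7/78}$.
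\item[(iv)] For $\xi\in2\pi i\Z$ the left-hand side in Theorem \ref{expansion} vanishes, so we make no claim about the Kashaev invariant.
\end{itemize}
\end{remarks}

Like \cite{KT,HM,Liu}, we use Gaussian integrals and residues. Multivariable integrals were also used by Y.~Murakami \cite{YM} for closed negative definite plumbed manifolds. Our quadratic form is indefinite in general, so we rotate the contours until the Gaussian is purely oscillatory. New exponential terms then enter exactly on the anti-Stokes curves, as they do in the one-variable expansions of \cite[Theorem 5.1]{HM} and of \cite[Theorem 1.1]{BFM} for partial theta functions.

Section \ref{sec_aux} collects properties of the $g_j$ and proves a stationary phase lemma for amplitudes with poles. Section \ref{sec_exact} gives an exact formula for $J_N$ as a sum over paths. Theorems \ref{expansion} and \ref{growth} are proved in Section \ref{sec_asy}, and Theorems \ref{topology} and \ref{example} in Section \ref{sec_top}.

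\section{Auxiliary results}\label{sec_aux}

Here we record the algebraic and analytic facts on which the later sections rely.

\subsection{The functions $g_j$ and the quadratic forms}
Call a real quadratic form \emph{regular} if all principal minors of its matrix are nonzero. For $0\le j<j'\le n$, define a form in $x_{j+1},\dots,x_{j'}$ by
\[
Q_{j,j'}(x):=\sum_{l=j+1}^{j'}\frac{(x_l-x_{l-1})^2}{f_l-f_{l-1}},\qquad x_j:=0.
\]

\begin{lemma}\label{basic}\noindent
\begin{itemize}
\item[\rm(i)] The numbers $f_0,\dots,f_n$ are distinct, and $Q_{j,j'}$ is regular. The restriction of $Q_{0,j}$ to $x_j=0$ has inverse matrix with entries $f_l(f_j-f_{l'})/f_j$ for $l\le l'$.
\item[\rm(ii)] The function $g_1$ is odd. The other $g_j$ are even and have no zeros. All of them decay exponentially as $|\re X|\to\infty$, uniformly in $\im X$. The poles of $g_j$ are simple, and they are the points $\pi iw_jk$ for which $L_{j,k}$ is a line. We have
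\begin{equation}\label{residue}
\Res(L_{j,k})=(-1)^kiw_j\sin\left(\frac{\pi k}{p_j}\right)\cdot\begin{cases}2i\sin(\pi k/r_1)&\text{if }j=1,\\1&\text{if }j\ge2.\end{cases}
\end{equation}
\item[\rm(iii)] For $1\le j\le n$,
\begin{equation}\label{alexander}
\prod_{l=1}^jg_l(f_lu)=\frac{2\sinh(w_ju)}{\Delta_{K_j}(e^{2w_ju})}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) The integer $w_{j-1}^2=p_j^2w_j^2$ divides $f_0,\dots,f_{j-1}$ but not $f_j$. The inverse matrix of $Q_{j,j'}$ is $(f_{\min(l,l')}-f_j)_{l,l'}$. Its principal minor on $l_1<\dots<l_k$ is
\[
(f_{l_1}-f_j)(f_{l_2}-f_{l_1})\cdots(f_{l_k}-f_{l_{k-1}})\ne0.
\]
By Jacobi's identity for complementary minors, $Q_{j,j'}$ is regular. The last claim follows by taking a Schur complement.

(ii) This is read off from the definition. For $g_1$ we use $w_0w_1/f_1=1/r_1$ and $1/|r_1|+1/p_1<1$.

(iii) Use induction, together with $\Delta_{K_j}(t)=\Delta_{K_{j-1}}(t^{p_j})\Delta_{T(p_j,r_j)}(t)$ and
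\[
\Delta_{T(p,r)}(e^{2x})=\frac{\sinh(prx)\sinh x}{\sinh(px)\sinh(rx)}.\qedhere
\]
\end{proof}

\subsection{Oscillatory integrals with poles}
Let $Q$ be a regular form on $\R^d$ and $\psi$ a Schwartz function. Let $Z\subset\{1,\dots,d\}$, and let $b_l\in\R$ and $\eta_l\in\{\pm1\}$ for $l\in Z$. We consider, in the sense of distributions,
\[
I(\omega):=\omega^{d/2}\int_{\R^d}e^{i\omega Q(x)}\psi(x)T(x)\,dx,\qquad T(x):=\prod_{l\in Z}\frac1{x_l-b_l+i\eta_l0}.
\]
Call $x\in\R^d$ \emph{critical} if for every $l$ either $\partial_lQ(x)=0$, or else $l\in Z$, $x_l=b_l$, and $\eta_l\partial_lQ(x)<0$. The origin is always critical. Put $z(x):=\#\{l\in Z:x_l=b_l\}$.

\begin{lemma}\label{phase}
There are finitely many critical points $x$, and $I(\omega)=\sum_xe^{i\omega Q(x)}I_x(\omega)$, where the following hold as $\omega\to\infty$.
\begin{itemize}
\item[\rm(i)] Each $I_x$ has a complete asymptotic expansion in the powers $\omega^{(z(x)-\nu)/2}$, $\nu\ge0$.
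\item[\rm(ii)] If $z(0)=0$, then $I_0$ has the usual stationary phase expansion in powers of $\omega^{-1}$. Its constant term is $\psi(0)T(0)$ times the Fresnel integral of $e^{iQ}$.
\item[\rm(iii)] If all $b_l=0$, then the origin is the only critical point. If, in addition, all $\eta_l=1$, $\psi(0)\ne0$, and $(Q^{-1})_{ll'}<0$ for all $l,l'\in Z$, then the coefficient of $\omega^{|Z|/2}$ is nonzero.
\end{itemize}
\end{lemma}

\begin{proof}
By regularity, a critical point is determined by the set of $l$ with $\partial_lQ(x)\ne0$, so there are finitely many. Regularity also gives the following:
\begin{equation}\label{direction}
\text{for every $x\ne0$ there is an $l$ with $x_l\ne0$ and $\partial_lQ(x)\ne0$.}
\end{equation}
This proves the first claim in (iii).

We localize by a partition of unity. By \eqref{direction}, the complement of a large ball is covered by finitely many cones, on each of which $|x_l|$ and $|\partial_lQ|$ are $\gg|x|$ for some $l$. Integration by parts in $x_l$ shows that these cones contribute $O(\omega^{-\infty})$.

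Near a non-critical point there is an $l$ with $\partial_lQ\ne0$ such that either $T$ is smooth in $x_l$, or $x_l=b_l$ at that point and $\eta_l\partial_lQ>0$. In the first case we again integrate by parts. In the second case we replace $x_l$ by the variable $y=Q(x)-Q(x)|_{x_l=b_l}$. The integral over $y$ has the form
\[
\int\frac{\psi_1(y)e^{i\omega y}}{y+i0}\,dy=-i\int_\omega^\infty\int\psi_1(y)e^{ity}\,dy\,dt=O(\omega^{-\infty}),
\]
with $\psi_1$ smooth and compactly supported. These estimates hold for all derivatives in the other variables, and with rapid decay on the cones. They therefore survive pairing with the other factors of $T$.

Now localize near a critical point $x$. For every $l$ with $\partial_lQ(x)\ne0$ we use
\[
(x_l-b_l+i\eta_l0)^{-1}=(x_l-b_l-i\eta_l0)^{-1}-2\pi i\eta_l\,\delta(x_l-b_l).
\]
The first term is negligible by the previous paragraph, and the second eliminates $x_l$. In the remaining variables, centered at $x$, the function $Q-Q(x)$ is a regular form. It thus suffices to prove (i) when all $b_l=0$.

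In that case rescaling gives $I(\omega)=\omega^{|Z|/2}H(\omega^{-1/2})$, where
\[
H(\varepsilon):=\int e^{iQ(x)}\psi(\varepsilon x)T(x)\,dx.
\]
Insert a dyadic partition $1=\chi_0(x)+\sum_{\nu\ge1}\chi(2^{-\nu}x)$, with $\chi$ supported in an annulus. The $\nu$th term is
\[
2^{\nu(d-|Z|)}\int e^{i4^\nu Q(x)}\chi(x)\psi(2^\nu\varepsilon x)T(x)\,dx.
\]
On the annulus, every $x$-derivative of $\partial_\varepsilon^k[\psi(2^\nu\varepsilon x)]$ is $O(2^{\nu k})$, uniformly for $0\le\varepsilon\le1$. By \eqref{direction} and integration by parts, this term and each of its $\varepsilon$-derivatives decay faster than any power of $2^{-\nu}$. Hence $H$ extends smoothly to $[0,1]$, and $H(0)=C\psi(0)$ with $C$ independent of $\psi$. Taylor's theorem gives (i). Part (ii) is the classical stationary phase formula.

For (iii) we may assume $Z\neq\emptyset$, and we compute $C$ using $\psi(x)=e^{-|x|^2}$. With $A:=\varepsilon^2\,\mathrm{Id}-iQ$ and $(x+i0)^{-1}=-i\int_0^\infty e^{itx}dt$, we get
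\[
H(\varepsilon)=(-i)^{|Z|}\pi^{d/2}(\det A)^{-1/2}\int_{[0,\infty)^Z}e^{-t^TA^{-1}t/4}\,dt.
\]
In polar coordinates the last integral is a positive constant times the integral of $(v^TA^{-1}v)^{-|Z|/2}$ over the unit vectors $v\in[0,\infty)^Z$. As $\varepsilon\to0$, the integrand tends uniformly to $(iv^TQ^{-1}v)^{-|Z|/2}$, which has constant argument. Thus $C\ne0$.
\end{proof}

\section{An exact formula for $J_N$}\label{sec_exact}

We first attach an oscillatory integral to every line and glue these integrals into an entire function. We then show that this function interpolates the colored Jones polynomials.

Fix $h\ne0$ with $0\le\arg h\le\pi$, and put $\theta:=\frac12\arg h-\frac\pi4\in[-\frac\pi4,\frac\pi4]$. Every $u\in\C$ can be written uniquely as $u=i\sigma(u)+e^{i\theta}t$ with $\sigma(u),t\in\R$. The function $\sigma(u)=\im(e^{-i\theta}u)/\cos\theta$ is real-linear, and $t$ has the sign of $\re u$. The choice of $\theta$ gives
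\begin{equation}\label{angle}
e^{2i\theta}=-\frac{ih}{|h|},\qquad\sigma(h)=|h|.
\end{equation}
For real $f\ne0$ let
\[
G_f(x):=(\pi i|h|f)^{-1/2}e^{ix^2/(|h|f)},
\]
with the principal square root. As Fresnel integrals, $\int G_f=1$, and $G_f*G_{f'}=G_{f+f'}$ if $f+f'\ne0$.

\subsection{Integrals attached to lines}
For a line $L$ of type $j$, define
\begin{equation}\label{Psi}
\Psi_L(u):=\int_{\R^{n-j}}\prod_{l=j+1}^nG_{f_l-f_{l-1}}(y_l-y_{l-1})\,g_l\left(f_lu-\wt L(u)+e^{i\theta}y_l\right)dy,\qquad y_j:=0.
\end{equation}
For $j=n$ this means $\Psi_L=1$. If $\sigma(u)=s$, then $\sigma$ takes the constant value $f_ls-L(s)$ on the argument of $g_l$. This argument therefore passes through a pole exactly when a line of type $l$ meets $L$ at $s$. Outside this discrete set of values of $\sigma(u)$, the integral converges absolutely and is holomorphic.

Now fix any $s\in\R$, and let $u=is+e^{i\theta}t$. Define the distributions
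\[
\phi_l^\pm(x):=\lim_{\varepsilon\to0^+}g_l\left(i(f_ls-L(s)\pm\varepsilon)+e^{i\theta}x\right).
\]
If no line of type $l$ passes through $(s,L(s))$, then $\phi_l^+=\phi_l^-$ is a Schwartz function. If a line $L'$ of type $l$ does, then $\phi_l^\pm$ is a Schwartz function times $(x\pm i0)^{-1}$, and
\begin{equation}\label{plemelj}
\phi_l^--\phi_l^+=2\pi ie^{-i\theta}\Res(L')\,\delta(x).
\end{equation}
For a choice of signs $\eta=(\eta_l)$ put
\begin{equation}\label{Psieta}
\Psi_L^\eta(u):=\int\prod_{l=j+1}^nG_{f_l-f_{l-1}}\big(x_l-x_{l-1}-(f_l-f_{l-1})t\big)\,\phi_l^{\eta_l}(x_l)\,dx,\qquad x_j:=0.
\end{equation}
Substitute $x_l=y_l+(f_l-f_j)t$ in \eqref{Psi}. We see that $\Psi_L$ has one-sided limits $\Psi_L^\pm$ as $\sigma(u)\to s^\pm$, locally uniformly in $t$. They are given by \eqref{Psieta} with $\eta_l=\pm\sgn(f_l-f_j)$.

\begin{lemma}\label{jump}
Let $L$ have type $j$, and let $\sigma(u)=s$. Then
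\begin{equation}\label{jumpformula}
\Psi_L^-(u)=\Psi_L^+(u)+\sum_{L'}B_{L,L'}(h)\,e^{-d(u-is)^2/h}\,\Psi_{L'}^+(u).
\end{equation}
Here $L'$ runs over the lines of types $j'>j$ with $L'(s)=L(s)$, and $d:=f_{j'}-f_j$. The coefficients do not depend on $u$. Let $Z$ be the set of types strictly between $j$ and $j'$ of lines through $(s,L(s))$. As $h\to0$ with fixed argument, the following hold.
\begin{itemize}
\item[\rm(i)] $B_{L,L'}$ has a complete asymptotic expansion in the powers $|h|^{(\nu-j'+j)/2}$, $\nu\ge0$.
\item[\rm(ii)] If $\sgn(f_{j'}-f_l)=\sgn d$ for all $l\in Z$, then
\begin{equation}\label{bridge}
B_{L,L'}=\sgn(d)\,2\pi ie^{-i\theta}\Res(L')\int\prod_{l=j+1}^{j'}G_{f_l-f_{l-1}}(x_l-x_{l-1})\prod_{l=j+1}^{j'-1}\phi_l^{\eta_l}(x_l)\,dx_l,
\end{equation}
where $x_j=x_{j'}=0$ and $\eta_l=-\sgn(f_l-f_j)$.
\item[\rm(iii)] If $Z=\emptyset$, then for certain constants $c_\nu$,
\[
B_{L,L'}\sim\left(\frac\pi h\right)^{1/2}\Bigg(\frac{2i\Res(L')}{\sqrt d}\prod_{j<l<j'}g_l\big(i(f_ls-L(s))\big)+\sum_{\nu\ge1}c_\nu h^\nu\Bigg).
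\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta$ be arbitrary, and put $\eta'_l:=\sgn(f_l-f_j)$. We use the telescoping identity
\[
\prod_l\phi_l^{\eta_l}-\prod_l\phi_l^{\eta'_l}=\sum_{j'}\Bigg(\prod_{l<j'}\phi_l^{\eta_l}\Bigg)\left(\phi_{j'}^{\eta_{j'}}-\phi_{j'}^{\eta'_{j'}}\right)\prod_{l>j'}\phi_l^{\eta'_l}.
\]
The term $j'$ vanishes unless $\eta_{j'}\ne\eta'_{j'}$ and a line $L'$ of type $j'$ passes through $(s,L(s))$. In that case \eqref{plemelj} sets $x_{j'}=0$. Since $x_j=x_{j'}=0$, the Gaussians with $j<l\le j'$ in \eqref{Psieta} depend on $t$ only through the factor
\[
e^{idt^2/|h|}=e^{-d(u-is)^2/h}.
\]
The variables with $l>j'$ give $\Psi_{L'}^{\eta'}$, because $L$ and $L'$ define the same $\phi_l^\pm$. Hence
\begin{equation}\label{onestep}
\Psi_L^\eta=\Psi_L^++\sum_{L':\ \eta_{j'}\ne\eta'_{j'}}b^\eta_{L,L'}\,e^{-d(u-is)^2/h}\,\Psi_{L'}^{\eta'},
\end{equation}
where $b^\eta_{L,L'}$ is the right-hand side of \eqref{bridge} formed with the signs $\eta$.

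Start with $\eta=-\eta'$, and apply \eqref{onestep} repeatedly to the functions appearing in the sum. The types increase, so the process ends, and it gives \eqref{jumpformula}. Each $B_{L,L'}$ is a finite sum of products of coefficients $b$ along chains from $L$ to $L'$ of lines through $(s,L(s))$. Under the hypothesis of (ii), the sign in position $j'$ equals $\sgn d$ after the first step, and no intermediate line changes it. Then only the direct chain occurs, which proves (ii).

Lemma \ref{phase} applies to the integral in \eqref{bridge}, with $\omega=1/|h|$, the restriction of $Q_{j,j'}$ to $x_{j'}=0$, and all poles at $0$. There is one more Gaussian than there are variables. Thus $b^\eta_{L,L'}$ has an expansion in powers of $|h|^{1/2}$ starting at $|h|^{-(1+|Z|)/2}$, and $1+|Z|\le j'-j$. This proves (i). If $Z=\emptyset$, the leading term of the integral is $G_d(0)\prod\phi_l(0)$. Part (iii) follows since $\sgn(d)e^{-i\theta}G_d(0)=(\pi h)^{-1/2}/\sqrt d$.
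\end{proof}

Put $s_*:=\pi\min_{j\ge1}w_j/|f_j|$. No other line meets $L_{0,0}$ at an $s$ with $|s|<s_*$. For a path $\gamma$ write $B_\gamma:=\prod_{a=1}^mB_{L^{a-1},L^a}$.

\begin{corollary}\label{entire}
The restriction of $\Psi_{L_{0,0}}$ to the strip $|\sigma(u)|<s_*$ extends to an odd entire function $F$. For $\sigma(u)>0$,
\begin{equation}\label{pathsum}
F(u)=\sum_{\gamma:\ s_m<\sigma(u)}B_\gamma(h)\,e^{S_\gamma(2u)/h}\,\Psi_{L^m}^-(u).
\end{equation}
\end{corollary}

\begin{proof}
The right-hand side equals $\Psi_{L_{0,0}}$ for $0<\sigma(u)<s_*$, and it is holomorphic outside a discrete set of values $s$ of $\sigma(u)$. At such an $s$, its limit from below is the sum over the paths with $s_m<s$, formed with $\Psi^-$. Its limit from above is the sum over the paths with $s_m\le s$, formed with $\Psi^+$. These agree by \eqref{jumpformula}. By Morera's theorem the right-hand side is holomorphic for $\sigma(u)>0$. On the strip, $\Psi_{L_{0,0}}$ is odd by Lemma \ref{basic} (ii), which gives the continuation to $\sigma(u)<0$.
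\end{proof}

\subsection{Comparison with the cabling formula}
Let $V_j(N):=2\sinh(Nh/2)J_N(K_j;e^h)$, extended to an odd function on $\Z$. With $(p,r)=(p_j,r_j)$, the cabling formula \cite{Mo,vdV} states that for $N\ge1$
\begin{equation}\label{cabling}
V_j(N)=e^{-hpr(N^2-1)/4}\sum_{k=-(N-1)/2}^{(N-1)/2}e^{hrk(pk+1)}\,V_{j-1}(2pk+1).
\end{equation}
This also fixes our choice between $q$ and $q^{-1}$, which is that of \cite{HM}.

\begin{lemma}\label{interpolation}
If $|h|<2s_*$, then $V_n(N)=e^{\kappa_nh}F(Nh/2)$ for all $N\in\Z$, where
\[
\kappa_j:=-\frac{p_1}{4r_1}+\frac14\sum_{l=1}^j\left(p_lr_l-\frac{r_l}{p_l}\right).
\]
\end{lemma}

\begin{proof}
Put $W_j(N):=e^{hf_jN^2/(4w_j^2)}V_j(N)$. By \eqref{cabling}, for $N\ge0$,
\begin{equation}\label{recW}
W_j(N+1)-W_j(N-1)=e^{h(pr-r/p)/4}\sum_\pm\pm\, e^{hr(pN\pm1)^2/(4p)}\,V_{j-1}(pN\pm1).
\end{equation}
These differences determine the odd function $W_j$.

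The proof of Corollary \ref{entire} applies without change if we keep only the variables and the lines with indices at most $j$. Call the resulting odd entire function $F_j$, so that $F_n=F$. Define
\[
\Phi_0(\nu):=2e^{-\kappa_0h}\sinh(hw_0\nu/2),\qquad\Phi_j(\nu):=e^{hf_j\nu^2/4}F_j(h\nu/2)\quad(j\ge1).
\]
We claim that, with $\nu_\pm:=\nu\pm1/w_{j-1}$,
\begin{equation}\label{recPhi}
\Phi_j\left(\nu+\frac1{w_j}\right)-\Phi_j\left(\nu-\frac1{w_j}\right)=\sum_\pm\pm\, e^{h(f_j-f_{j-1})\nu_\pm^2/4}\,\Phi_{j-1}(\nu_\pm).
\end{equation}

For $\varepsilon>0$ let $G_f^\varepsilon(x):=(\pi v)^{-1/2}e^{-x^2/v}$ with $v:=i|h|f+\varepsilon$. This is a decaying Gaussian, and by \eqref{angle}
\begin{equation}\label{gauss}
\int_\R G_f^\varepsilon(x)e^{\nu e^{i\theta}x}\,dx=e^{(hf+\varepsilon e^{2i\theta})\nu^2/4}.
\end{equation}
Consider
\[
\Phi_j^\varepsilon(\nu):=\int_{\R^j}e^{\nu e^{i\theta}x_j}\prod_{l=1}^jG^\varepsilon_{f_l-f_{l-1}}(x_l-x_{l-1})\,g_l(e^{i\theta}x_l)\,dx,\qquad x_0:=0.
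\]
We complete the square by translating $e^{i\theta}x_l$ by $\nu(hf_l+l\varepsilon e^{2i\theta})/2$. If $|\sigma(h\nu/2)|<s_*$ and $\varepsilon$ is small, no pole is crossed, since $|f_l|s_*\le\pi w_l$. Dominated convergence then gives $\Phi_j^\varepsilon(\nu)\to\Phi_j(\nu)$ as $\varepsilon\to0$.

For $j\ge2$ we have
\[
\left(e^{X/w_j}-e^{-X/w_j}\right)g_j(X)=e^{X/w_{j-1}}-e^{-X/w_{j-1}}.
\]
Integrating over $x_j$ by \eqref{gauss} yields \eqref{recPhi} for the functions $\Phi^\varepsilon$, with $\varepsilon e^{2i\theta}$ added to $h(f_j-f_{j-1})$. For $j=1$ there is the further factor $2\sinh(w_0X/f_1)$. In that case \eqref{gauss} gives, in the limit $\varepsilon\to0$, the terms
\[
e^{hf_1(\nu_\pm+w_0/f_1)^2/4}-e^{hf_1(\nu_\pm-w_0/f_1)^2/4}=e^{hf_1\nu_\pm^2/4}\,\Phi_0(\nu_\pm).
\]
As $\sigma(h/2)=|h|/2<s_*$, we may let $\varepsilon\to0$ for all $\nu$ near $0$. Both sides of \eqref{recPhi} are entire, so the claim follows.

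Finally, take $\nu=N/w_j$, so that $\nu_\pm=(pN\pm1)/w_{j-1}$, and note that $f_j/w_{j-1}^2=r/p$. Comparing \eqref{recPhi} with \eqref{recW} gives $\Phi_j(N/w_j)=e^{-\kappa_jh}W_j(N)$ by induction on $j$. The case $j=n$ is the lemma.
\end{proof}

\section{Asymptotic expansions and asymptotic behavior of $J_N$}\label{sec_asy}

We now take $h=\xi/N$ and $u=\xi/2$. Then $\theta$ does not depend on $N$, and by \eqref{angle} we have $\sigma(u)=R:=|\xi|/2$.

\subsection{The full expansion}
It remains to expand the functions $\Psi_L^-$ in \eqref{pathsum}.

\begin{proof}[Proof of Theorem \ref{expansion}]
By Corollary \ref{entire} and Lemma \ref{interpolation}, for $N>R/s_*$,
\begin{equation}\label{exact}
2\sinh\left(\frac\xi2\right)J_N\left(K;e^{\xi/N}\right)=e^{\kappa_nh}\sum_{\gamma:\ s_m<R}B_\gamma(h)\,e^{NS_\gamma(\xi)/\xi}\,\Psi_{L^m}^-(u).
\end{equation}
Write $u=iR+e^{i\theta}t$, and let $L=L^m$ have type $j$. In the variables $y_l$ of \eqref{Psi}, the function $\Psi_L^-(u)$ is a constant multiple of an integral as in Lemma \ref{phase}, with $\omega=N/|\xi|$ and $Q=Q_{j,n}$. The set $Z$ consists of the types $l>j$ of the lines meeting $L$ at $R$, and
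\[
b_l=-(f_l-f_j)t,\qquad\eta_l=-\sgn(f_l-f_j).
\]
If $t=0$, the origin is the only critical point.

Let $t\ne0$, let $y\ne0$ be critical, and let $j'\in Z$ be the largest index with $\partial_{j'}Q(y)\ne0$. Consider the point $y^*$ with $y^*_l:=-(f_{\min(l,j')}-f_j)t$. We have
\[
\partial_lQ(y^*)=0\quad(l\ne j'),\qquad\partial_{j'}Q(y^*)=-2t,\qquad Q(y^*)=dt^2,
\]
where $d:=f_{j'}-f_j$. For every $l$, either $y_l=y_l^*$ or $\partial_lQ(y-y^*)=0$. Hence $y=y^*$ by \eqref{direction}. Conversely, for $j'\in Z$ the point $y^*$ is critical exactly when $dt<0$, that is, when $d\re\xi<0$. Its phase factor is $e^{i\omega dt^2}=e^{-d(u-iR)^2/h}$.

The nonzero critical points therefore correspond to the extensions of $\gamma$ by a vertex at $R$ which lie in $\cP(\xi)$, and they carry the exponential factors of these extensions. We define $A_\gamma$ as $e^{\kappa_nh}B_\gamma$ times the contribution of the origin. For an extension of $\gamma$ we use the corresponding $I_{y^*}$ instead. Part (i) now follows from Lemmas \ref{phase} (i) and \ref{jump} (i). If $\gamma$ is simple, then Lemma \ref{jump} (iii) applies at every vertex and Lemma \ref{phase} (ii) applies at the origin. This gives (ii).
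\end{proof}

\subsection{Dominant paths}
Let $\re\xi<0$. For a path $\gamma$ with last line $L_{j,k}$, we have $\ell_\gamma(s)=\sum_ad_a\max(s-s_a,0)$ and $L_{j,k}(s)=\sum_ad_a(s-s_a)$. It follows that
\begin{equation}\label{energy}
\frac{S_\gamma(\xi)}\xi=-\frac{f_j\xi}4+\pi iw_jk+\frac{E(\gamma)}\xi,\qquad
E(\gamma):=\sum_ad_as_a^2=2\int_0^\infty\big(\ell_\gamma-L_{j,k}\big)\,ds.
\end{equation}
Hence $\re(S_\gamma/\xi)=|\re\xi|\,|\xi|^{-2}\,\Gamma(\gamma)$, where $\Gamma(\gamma):=f_jR^2-E(\gamma)$. If $s_m\le R$, then
\begin{equation}\label{gain}
\Gamma(\gamma)=\int_0^R2s\,\ell_\gamma'(s)\,ds.
\end{equation}
A path in $\cP(\xi)$ which maximizes $\Gamma$ is called \emph{dominant}.

For $f_j>0$ let $\gamma_j:=(L_{0,0},L_{j,1})$. If also $j'<j$ and $f_{j'}<0$, let $\gamma_{j',j}$ be the path with graph
\[
\max\big(\min(0,L_{j',-1}),\,L_{j,1}\big).
\]
It equals $(L_{0,0},L_{j',-1},L_{j,1})$ if $w_{j'}/|f_{j'}|<w_j/f_j$, and it equals $\gamma_j$ otherwise. We call these paths \emph{short}. Their values $E(\gamma)$ are exactly the numbers whose minimum defines $E_j$. They satisfy
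\begin{equation}\label{shortbound}
E(\gamma)\ge f_js_m^2,
\end{equation}
because $E(\gamma)=f_js_2^2+|f_{j'}|(s_2^2-s_1^2)$ when $m=2$. As $d_m>0$, a short path with $\Gamma\ge0$ lies in $\cP(\xi)$. If $\Gamma>0$, it has $s_m<R$.

\begin{lemma}\label{short}
Every dominant path of positive length is short. Consequently
\[
\max_{\gamma\in\cP(\xi)}\Gamma(\gamma)=\max\Big(0,\ \max_{f_j>0}\big(f_jR^2-E_j\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be dominant, with last line $L_{j,k}$ and $j\geq1$. We first claim that $f_j$ is the largest slope of $\gamma$. Otherwise, stop $\gamma$ at the line of largest slope. By \eqref{gain} this increases $\Gamma$, unless the only vertex removed is $s_m=R$. But then $d_m<0$, which is excluded in $\cP(\xi)$. So $f_j>0$, and $f_js-\ell_\gamma(s)$ increases strictly on $[0,s_m]$ from $0$ to $\pi w_jk$. In particular $k\ge1$ and $\ell_\gamma\ge L_{j,k}$.

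Let $f_{j'}$ be the least slope of $\gamma$. Put $\ell_0:=0$ if $j'=0$, and $\ell_0:=\min(0,L_{j',-1})$ otherwise. We claim that $\ell_\gamma\ge\ell_0$. Given $s>0$, let $f_{j''}$ be the least slope used on $(0,s)$. If $j''=0$, then $\ell_\gamma(s)\ge0$. Otherwise the function $\ell_\gamma(x)-f_{j''}x$ is nondecreasing on $[0,s]$ and positive for small $x>0$. While $\gamma$ follows its line of type $j''$, this function is a multiple of $\pi w_{j''}$. Since $j''\le j'$ and $f_{j''}\ge f_{j'}$, we obtain
\[
\ell_\gamma(s)\ge f_{j''}s+\pi w_{j''}\ge f_{j'}s+\pi w_{j'}=L_{j',-1}(s).
\]

Let $\gamma^*$ be the short path with graph $\max(\ell_0,L_{j,1})$. We have shown that
\[
\ell_\gamma-L_{j,k}\ge\max(\ell_0-L_{j,1},0)=\ell_{\gamma^*}-L_{j,1}.
\]
By \eqref{energy}, $\Gamma(\gamma^*)\ge\Gamma(\gamma)\ge0$, so $\gamma^*\in\cP(\xi)$. As $\gamma$ is dominant, the last display is an equality everywhere. At $s=0$ it gives $k=1$, and then $\gamma=\gamma^*$.
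\end{proof}

The next lemma is what rules out cancellation between dominant terms.

\begin{lemma}\label{inside}
Let $\gamma$ be dominant, with $\Gamma(\gamma)>0$ and last type $j$. If $1\le l<j$ is not a type of $\gamma$, then
\[
-\pi w_l\le X_l/i<\pi w_l,
\]
and equality can occur only if $\gamma$ has length $1$. Moreover, $0<w_0s_1\le\pi/2$, and $\gamma$ is proper.
\end{lemma}

\begin{proof}
Let $j_{a-1}<l<j_a$. The inequalities say that $L_{l,1}(s_a)<\ell_\gamma(s_a)\le L_{l,-1}(s_a)$.

Suppose that $L_{l,1}(s_a)\ge\ell_\gamma(s_a)$. Since $\ell_\gamma\ge L_{j,1}$ and $w_l>w_j$, this forces $f_l>f_j$. Follow $\gamma$ until it first meets $L_{l,1}$, which happens in $(0,s_a]$, and then follow $L_{l,1}$. This is a path in $\cP(\xi)$ with larger $\Gamma$, by \eqref{gain}. This is a contradiction.

Suppose next that $L_{l,-1}(s_a)\le\ell_\gamma(s_a)$. As $\ell_\gamma(s_a)\le0$, we have $f_l<0$. If $\gamma=\gamma_j$ and the inequality is strict, then the graph of $\gamma_{l,j}$ lies weakly below $\ell_\gamma$ and differs from it. The same is true if $\gamma=\gamma_{j',j}$ has length $2$. Indeed, in that case $L_{l,-1}<L_{j',-1}$ on $(s_1,s_2)$. For $l<j'$ this follows by comparing the two lines at $0$ and $s_1$, and for $l>j'$ by comparing them at $0$ and $s_2$. In each case \eqref{energy} gives $\Gamma(\gamma_{l,j})>\Gamma(\gamma)$, again a contradiction.

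We now have $|f_1|s_1\le\pi w_1$, either because $j_1=1$ or by the case $l=1$. Thus $w_0s_1\le\pi/|r_1|\le\pi/2$. Finally, if $\gamma=\gamma_{j',j}$ has length $2$, then
\[
0<w_{j'}s_2=\frac{\pi w_{j'}(w_{j'}+w_j)}{|f_{j'}|+f_j}<\frac{2\pi w_{j'}^2}{|f_{j'}|}\le\pi.
\]
Hence $\gamma$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Passing to the mirror image changes the signs of all $f_j$ and of $\xi$. Using also complex conjugation and \eqref{energy}, we may assume that $\re\xi\le0$ and $\im\xi\ge0$. The case $\xi=0$ is trivial.

(i) By \eqref{shortbound} and $E_j\le\pi^2w_j^2/|f_j|$, we have $\min(R_+,R_-)=2s_*$. So if $\xi\in\Omega$ is imaginary, then $\cP(\xi)$ contains only the path of length $0$. If $\xi\in\Omega$ and $\re\xi<0$, then every short path has $\Gamma<0$. By Lemma \ref{short}, all paths of positive length then give exponentially small terms. In both cases the path of length $0$ is simple, and its $\tau_\gamma$ equals $2\sinh(\xi/2)/\Delta_K(e^\xi)$ by \eqref{alexander}.

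(ii) Here $|\xi|>R_-$, so $\max\Gamma>0$. Exclude the finitely many $R$ at which two of the numbers $f_jR^2-E_j$ coincide. Then all dominant paths have the same last line $L_{j,1}$ and the same function $S_\gamma$. They also have the same factors $g_l(X_l)$ with $l>j$. These are finite and nonzero, since $\re X_l\ne0$. There are two cases.

Suppose that $\gamma_j$ is dominant. Then it is the only dominant path, because any $\gamma_{j',j}\ne\gamma_j$ has smaller $E$. By Lemma \ref{inside}, the lines of types $1\le l<j$ through its vertex have the form $L_{l,-1}$ with $f_l<0$. So $B_{\gamma_j}$ is given by \eqref{bridge}, with $\eta_l=1$ for $l\in Z$. The factors without a pole do not vanish at the origin, where for $l=1$ we use $\sin(w_0s_1)>0$. By Lemma \ref{basic} (i), the entries of the inverse matrix indexed by $Z$ are negative. Lemma \ref{phase} (iii) now shows that $A_{\gamma_j}$ is asymptotic to a nonzero multiple of $N^{(1+|Z|)/2}$.

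Otherwise all dominant paths have length $2$, and they are simple by Lemma \ref{inside}. We check that their numbers $\tau_\gamma$ are nonzero and have the same argument. The first factor of $g_1$ always contributes $2i\sin(w_0s_1)$, and $\sin(w_0s_1)>0$. For $l<j$ not a type of $\gamma$, the quotient $\sinh(X_l/w_{l-1})/\sinh(X_l/w_l)$ is positive, since $X_l$ is imaginary and $|X_l|<\pi w_l$. The other factors with $l\le j$ have fixed arguments by \eqref{residue}, because $k_1=-1$, $k_2=1$, and $d_1<0<d_2$. Hence the sum of the $A_\gamma$ over the dominant paths is asymptotic to a nonzero multiple of $N$.

This proves the asymptotic formula, and Lemma \ref{short} gives the growth rate.

(iii) The set $\Omega$ is the interior of its closure. An open set not contained in $\Omega$ therefore contains a point to which (ii) applies.
\end{proof}

\section{Chern--Simons invariants and Reidemeister torsions}\label{sec_top}

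In this section we construct $\rho_\gamma$ one cabling at a time and compute its invariants. Let $M_l$ be the exterior of $K_l$, with meridian $\mu_l$ and preferred longitude $\lambda_l$, and write $(p,r)=(p_l,r_l)$. The manifold $M_l$ is obtained by gluing a solid torus $\mathcal V$, with core $c_l$, to $M_{l-1}$ along an annulus $\mathcal A$ with core $z_l:=\mu_{l-1}^r\lambda_{l-1}^p$. Thus $\pi_1(M_l)$ is obtained from $\pi_1(M_{l-1})$ by adjoining $c_l$ with the relation $c_l^p=z_l$. If $\alpha p-\beta r=1$, then
\begin{equation}\label{peripheral}
\mu_l=\mu_{l-1}^\alpha\lambda_{l-1}^\beta\,c_l^{-\beta},\qquad\lambda_l=z_l\,\mu_l^{-pr}.
\end{equation}

\subsection{Representations and their Chern--Simons invariants}
A representation $\rho$ of $\pi_1(M_l)$ is \emph{adapted} to $(L,u)$ if
\[
\rho(\mu_l)=D(w_lu),\qquad\rho(\lambda_l)=D\big(-\wt L(u)/w_l\big).
\]

\begin{lemma}\label{extend}
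Let $\rho$ be a representation of $\pi_1(M_{l-1})$ adapted to $(L,u)$, where $L$ has type less than $l$.
\begin{itemize}
\item[\rm(i)] Setting $\rho(c_l):=D\big((f_lu-\wt L(u))/w_{l-1}\big)$ gives an extension to $\pi_1(M_l)$ adapted to $(L,u)$.
\item[\rm(ii)] Suppose that $u=is$, that $L'=L_{l,k}$ meets $L$ at $s$, and that $w_{l-1}s\notin\pi\Z$. Let $w_lu'\notin\pi i\Z$. Then $\rho$ has an extension in which $\rho(c_l)$ is a non-diagonal conjugate of $D(\pi ik/p)$, and which is adapted to $(L',u')$ after conjugation. It is joined to the extension in {\rm(i)} by a piecewise smooth family of representations adapted to $(L',v)$, where $v$ moves from $is$ to $u'$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\rho(z_l)=D\big((f_lu-\wt L(u))/w_l\big)$, so (i) follows from \eqref{peripheral}.

In (ii), $f_lu-\wt L(u)=\pi iw_lk$, so $\rho(z_l)=(-1)^k$ is central. We may therefore replace $\rho(c_l)=D(\pi ik/p)$ by its conjugate under any $U\in\SL_2(\C)$. Write $\rho(\mu_{l-1}^\alpha\lambda_{l-1}^\beta)=D(x_1)$ and $x_2:=-\pi i\beta k/p$, with $x_1+x_2=iw_ls$. The elements $\mu_{l-1}^\alpha\lambda_{l-1}^\beta$ and $z_l$ generate $\pi_1(\partial M_{l-1})$, and $\rho(\mu_{l-1})$ is not central. Hence $\sinh x_1\ne0$. Also $\sinh x_2\ne0$, since $p\nmid\beta k$. For
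\[
U=\begin{pmatrix}1&1\\\zeta&1+\zeta\end{pmatrix}\qquad\text{we get}\qquad
\operatorname{tr}\rho(\mu_l)=2\cosh(iw_ls)+4\zeta\sinh x_1\sinh x_2,
\]
and $\rho(c_l)$ is not diagonal. Choose $\zeta=\zeta(v)$ so that this trace is $2\cosh(w_lv)$. If $w_lv\notin\pi i\Z$, we can conjugate $\rho(\mu_l)$ to $D(w_lv)$. The result is adapted to $(L',v)$, by \eqref{peripheral}.

To obtain the family, note that $\zeta(is)=0$ and $w_ls\notin\pi\Z$. First move $U$ from the identity to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ through upper triangular unipotent matrices. Then move $v$ from $is$ to $u'$, avoiding $(\pi i/w_l)\Z$. The eigenvalues of $\rho(\mu_l)$ stay distinct, so the conjugations can be chosen piecewise smoothly.
\end{proof}

Suppose that $\rho(\mu)=D(x)$ and $\rho(\lambda)=D(y)$. Kirk and Klassen \cite[\S3]{KK} define an invariant $\CS_{x,y}(\rho)\in\C/\pi^2\Z$. We normalize it as in \cite[\S4]{HM} and \cite[\S2.1]{Mu2}, where it is written $\CS_{2x,2y}$. It vanishes for the trivial representation with $x=y=0$. By their theorem, it changes by $\int(y\,dx-x\,dy)$ along a piecewise smooth family of representations. As in \cite{Mu2}, we apply this to a family starting at the trivial representation.

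\begin{proof}[Proof of Theorem \ref{topology} {\rm(i)}]
Begin with the abelian representations of $\pi_1(M)$ adapted to $(L^0,u)$, and move $u$ from $0$ to $is_1$. On reaching $is_a$, apply Lemma \ref{extend} (ii) with $l=j_a$, and extend to $\pi_1(M)$ by Lemma \ref{extend} (i). Here we take $u'=is_{a+1}$ if $a<m$, and $u'=\xi/2$ if $a=m$. The hypotheses of the lemma hold because $\gamma$ is proper and $w_{j_m}\xi\notin2\pi i\Z$. The endpoint of this family is our $\rho_\gamma$, and it is non-abelian.

On the $a$th stage we have $x=u$ and $y=-\wt L^a(u)=-\sum_{b\le a}d_b(u-is_b)$. So $y$ varies continuously and ends at $S_\gamma'(\xi)$. Finally,
\[
\int(y\,dx-x\,dy)=-2\sum_{a=1}^md_a\int_{is_a}^{\xi/2}(u-is_a)\,du-xy=S_\gamma(\xi)-xy.\qedhere
\]
\end{proof}

\subsection{Torsions}
Homology is taken with coefficients in $\g:=\mathfrak{sl}_2(\C)$, twisted by $\Ad\rho_\gamma$. Fix a nondegenerate invariant symmetric form $\langle\cdot,\cdot\rangle$ on $\g$. It identifies $H^1$ with the dual of $H_1$. On a torus with non-central diagonalizable holonomy, $P$ denotes an invariant vector with $\langle P,P\rangle=1$. The coefficient system $P^\perp$ is acyclic on such a torus.

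Torsions are homological and are taken up to sign. The determinant in degree $k$ has exponent $(-1)^{k+1}$, so that a circle with holonomy $t\in\C^*\setminus\{1\}$ has torsion $(t-1)^{-1}$. We use two results of Milnor. First, the torsion of the middle term of a short exact sequence of based complexes is the product of the torsions of the outer terms and of the long exact homology sequence \cite[Theorem 3.2]{Mi2}. Second, if $t\ne1$ and $\Delta(t)\ne0$, a knot exterior with scalar meridional holonomy $t$ is acyclic, with torsion $\Delta(t)/(t-1)$ up to a power of $t$ \cite[Theorem 4]{Mi1}.

For $2\le a\le m$, let $T_a$ be the torus $\partial M_{j_a-1}$, pushed slightly into $M_{j_a-1}$. We will show that $H_0(M)=0$, and that $H_2(M)$ and $H_1(M)$ have the bases
\begin{equation}\label{bases}
\big([\partial M]\otimes P,\ [T_2]\otimes P,\dots,[T_m]\otimes P\big),\qquad\big(\mu\otimes P,\ \mathbf e_2,\dots,\mathbf e_m\big).
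\end{equation}
Here the $\mathbf e_a$ are dual to the $[T_a]\otimes P$ under the intersection pairing. They are unique up to multiples of $\mu\otimes P$. We define $\Tor(M;\rho_\gamma)$ using these bases. For $m=1$ it is the usual adjoint torsion with respect to the meridian \cite{Po}. See \cite{PY} for a related definition for connected sums.

\begin{proof}[Proof of Theorem \ref{topology} {\rm(ii)}]
We prove by induction on $l\ge j_1$ that $H_0(M_l)=0$ and that the analogues of \eqref{bases} are bases for $M_l$. At the same time we compute $\Tor(M_l)$ and show that
\begin{equation}\label{slope}
\lambda_l\otimes P=-\frac{f_j}{w_l^2}\,\mu_l\otimes P\quad\text{in }H_1(M_l),
\end{equation}
where $j$ is the largest type of $\gamma$ with $j\le l$. By our hypotheses, $\rho_\gamma(\mu_l)$ has distinct eigenvalues for all $l\ge j_1-1$.

\emph{The abelian part.} On $M_{j_1-1}$ the representation is diagonal, with meridian $D(x_0)$, where $x_0:=iw_{j_1-1}s_1$. Since $\gamma$ is simple, \eqref{alexander} shows that $\Delta_{K_{j_1-1}}(e^{2x_0})\ne0$. So the homology has the basis $\mathrm{pt}\otimes P$, $\mu_{j_1-1}\otimes P$, relation \eqref{slope} holds with $j=0$, and
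\begin{equation}\label{tor0}
\Tor(M_{j_1-1})=\pm\left(\frac{2\sinh x_0}{\Delta_{K_{j_1-1}}(e^{2x_0})}\right)^{-2}.
\end{equation}

In each of the following steps, $M_l$ is obtained from $M_{l-1}$, up to simple homotopy, by attaching a $1$-cell $c_l$ and a $2$-cell for the relation $c_l^p=z_l$. The relative complex, in degrees $2$ and $1$, is therefore
\begin{equation}\label{relative}
1+C+\dots+C^{p-1}:\g\longrightarrow\g,\qquad C:=\Ad\rho_\gamma(c_l).
\end{equation}

\emph{The step when $l$ is not a type of $\gamma$.} Here $\rho_\gamma(c_l)$ is conjugate to $D(X_l/w_{l-1})$, so \eqref{relative} has determinant $p\,g_l(X_l)^{-2}\ne0$. Hence $H_*(M_{l-1})\cong H_*(M_l)$. The vector $P$ is invariant on the cable space between $\partial M_{l-1}$ and $\partial M_l$. In the homology of that space the two tori agree, $\mu_{l-1}=p\mu_l$, and $\lambda_l=p\lambda_{l-1}$. This gives the bases and \eqref{slope}. Replacing $\mu_{l-1}$ by $\mu_l$ divides the torsion by $p$, so
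\begin{equation}\label{tor1}
\Tor(M_l)=\pm g_l(X_l)^{-2}\Tor(M_{l-1}).
\end{equation}

\emph{The step when $l=j_a$.} Write $k=k_a$. Let $P$, $P'$, and $P_c$ be unit vectors invariant on $\partial M_{l-1}$, $\partial M_l$, and $\mathcal V$, respectively. By Lemma \ref{extend} (ii), $P$ and $P_c$ are independent, and the coefficient system is trivial on $\mathcal A$. The map \eqref{relative} is $p$ times the orthogonal projection to $\C P_c$. The boundary maps to $H_1(\mathcal A)=z_l\otimes\g$ and $H_0(\mathcal A)=\g$ identify both $H_2(\mathcal V,\mathcal A)$ and $H_1(\mathcal V,\mathcal A)$ with $P_c^\perp$. The second map is $C-1$, which has determinant $4\sin^2(\pi k/p)$ on $P_c^\perp$. With the same basis of $P_c^\perp$ in both degrees, the relative torsion is thus $\pm p/(4\sin^2(\pi k/p))$.

The long exact sequence of $(M_l,M_{l-1})$ reads
\[
0\to H_2(M_{l-1})\to H_2(M_l)\to P_c^\perp\xrightarrow{\partial}H_1(M_{l-1})\to H_1(M_l)\to P_c^\perp\to H_0(M_{l-1})\to0.
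\]
Here $H_0(M_l)=0$, because $P^\perp+P_c^\perp=\g$. By \eqref{slope} for $l-1$,
\[
\partial v=\pm\langle v,P\rangle\,z_l\otimes P=\pm\langle v,P\rangle\frac{p\,d_a}{w_{l-1}^2}\,\mu_{l-1}\otimes P.
\]

The curve $\mu_l$ consists of an arc in $\partial\mathcal V$ and an arc in $\partial M_{l-1}$, with endpoints on $\partial\mathcal A$. The torus $\partial M_l$ is the product of this curve with $z_l$. Hence $[\partial M_l]\otimes P'$ and $\mu_l\otimes P'$ have the same image $v_0\in P_c^\perp$, up to sign. It is the difference of the values of $P'$ at the two endpoints, compared across $\mathcal A$. The second arc shows that $v_0\in P^\perp$. If $v_0=0$, then by \eqref{peripheral} the vector $P'$ would be invariant under both $\mu_{l-1}^\alpha\lambda_{l-1}^\beta$ and $c_l^{-\beta}$. It would then be proportional to both $P$ and $P_c$, which is impossible. So $v_0\ne0$, and we complete it to a basis of $P_c^\perp$ by a vector $v_1$ with $\langle v_1,P\rangle=1$.

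If $a=1$, then $v_1$ maps to $\pm\mathrm{pt}\otimes P\in H_0(M_{l-1})$. If $a\ge2$, then $v_1$ lifts to a class in $H_1(M_l)$ whose intersection number with $[T_a]\otimes P$ is $\pm\langle v_1,P\rangle=\pm1$. After adding a combination of $\mathbf e_2,\dots,\mathbf e_{a-1}$, this lift is $\pm\mathbf e_a$. In both cases exactness gives the asserted bases, and the long exact sequence has torsion $\pm p\,d_a/w_{l-1}^2$. Therefore
\begin{equation}\label{tor2}
\Tor(M_l)=\pm\frac{d_a}{4w_l^2\sin^2(\pi k/p)}\Tor(M_{l-1}).
\end{equation}
The class $z_l\otimes v$ vanishes in $H_1(M_l)$ for $v\in P^\perp$ and for $v\in P_c^\perp$, hence for $v=P'$. By \eqref{peripheral}, this is \eqref{slope} for $l$. The induction is complete.

We now multiply \eqref{tor0} by the factors in \eqref{tor1} and \eqref{tor2}. If $j_1\ge2$, the quotient in \eqref{tor0} is $\prod_{l<j_1}g_l(X_l)$, by \eqref{alexander}. If $j_1=1$, it is the factor $2i\sin(\pi k_1/r_1)$ in \eqref{residue}. In both cases the product is $\pm\tau_\gamma^{-2}$.
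\end{proof}

\subsection{The $(2,13)$-cable of the trefoil}
For this knot $(w_0,w_1,w_2)=(4,2,1)$ and $(f_1,f_2)=(24,26)$. The lines of positive type are $L_{1,k}(s)=24s-2\pi k$ with $\gcd(k,6)=1$, and $L_{2,k}(s)=26s-\pi k$ with $k$ odd.

\begin{proof}[Proof of Theorem \ref{example}]
No point of $L_{0,0}$ lies on lines of both types $1$ and $2$, since $13k_1=6k_2$ would force $6\mid k_1$. As $t/\pi$ is irrational, every path is therefore simple. The paths of length at most $1$ contribute $O(N^{1/2})$.

A path of length $2$ has $s_1=\pi k_1/12$ and $s_2=\pi(k_2-2k_1)/2$, so it is never proper. The condition $0<s_1<s_2<t/2$ leaves $(k_1,k_2)=(1,3)$ and $(5,11)$. For these two paths,
\[
\big(E(\gamma),\tau_\gamma\big)=\left(\tfrac{2\pi^2}3,\,-2i\right)\qquad\text{and}\qquad\left(\tfrac{14\pi^2}3,\,2i\right),
\]
respectively. Theorem \ref{expansion} and \eqref{energy} give
\[
2\sinh\left(\frac\xi2\right)J_N\left(K;e^{\xi/N}\right)=\frac{2\pi iN}\xi(-1)^Ne^{-\frac{13N\xi}2+\frac{2\pi^2N}{3\xi}}\left(e^{4\pi^2N/\xi}-1\right)+O\left(N^{1/2}\right).
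\]
Taking absolute values proves the first claim.

Now let $\rho$ be non-abelian. Twisting by the sign character does not change $\Ad\rho$, so we may assume that $\rho(\mu_2)=D(\xi/2)$. By Theorem \ref{topology} (ii), it suffices to show that $\rho$ is conjugate to $\rho_\gamma$ for a proper path of length $1$.

Suppose that $\rho(z_2)$ is not central. Its centralizer is abelian and contains the images of $\pi_1(\partial M_1)$ and $c_2$. So these images are diagonal, $\rho(\mu_1)=D(\xi)$, and $\rho$ is non-abelian on the trefoil group. Since $e^\xi$ is not a root of unity, this restriction is irreducible. An irreducible representation of the trefoil group is determined up to conjugacy by the trace of the meridian. By \eqref{peripheral}, $\rho(c_2)$ is then determined as well. Thus $\rho$ is conjugate to $\rho_\gamma$ for $\gamma=(L_{0,0},L_{1,1})$.

Suppose that $\rho(z_2)$ is central. Surgery with slope $13/2$ on $T(2,3)$ gives a lens space \cite{Mos}. Hence the image of the trefoil group is cyclic modulo $\pm1$, and so it is abelian. Since $\rho$ is non-abelian, neither $\rho(\mu_1)$ nor $\rho(c_2)$ is central. It follows that $\rho(\mu_1)^{13}=\rho(c_2)^2=-1$. Thus $\rho(\mu_1)$ is conjugate to $D(\pi ik/13)$ with $k$ odd and $0<k<13$. Taking $(\alpha,\beta)=(7,1)$ in \eqref{peripheral}, we see that $\rho(\mu_1)^7$ and $\rho(c_2)^{-1}$ have finite order, while their product has eigenvalues which are not roots of unity. They therefore form an irreducible pair, which is determined up to conjugacy by their traces and the trace of their product. This pair determines $\rho$. Hence $\rho$ is conjugate to $\rho_\gamma$ for $\gamma=(L_{0,0},L_{2,k})$.
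\end{proof}

\section{Future work}

Since $J_N$ is multiplicative, Theorem \ref{expansion} also gives expansions for connected sums of iterated torus knots. To reach all knots of simplicial volume zero, one must treat cables of such sums. Different pieces can then produce the same slope, and the regularity in Lemma \ref{basic} (i) is no longer available.

It would also be desirable to interpret the improper paths geometrically. In Theorem \ref{example} their leading terms cancel whenever the level $2\pi N/t$ is an integer. We do not know whether they can be described as flat connections at infinity in the sense of \cite{GP}.

\end{document}
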